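\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\oo}{{\boldsymbol{o}}}

\begin{document}

\title{A Short Proof of Recurrence and Density Decay\\
for Two-Type Annihilating Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particles of types $A$ and $B$ move as independent random walks, at rates
$D_A=1$ and $D_B\in[0,1]$, and are removed in pairs when opposite types meet.
Cabezas, Rolla and Sidoravicius proved two facts about this system on generously
transitive graphs, for integrable i.i.d.\ initial conditions. The density is at
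least $c/t$, and no site ever settles unless the $B$-particles are immobile and
in excess. We give a short, self-contained proof. Both facts come from one
martingale estimate, which measures the life of a discrepancy between two
coupled systems by its number of jumps, and so does not depend on the rates.
\end{abstract}

\section{Introduction}

This note is about the reaction $A+B\to\emptyset$ among random walkers on a
graph. Each $A$-particle jumps at rate $D_A$ and each $B$-particle at rate
$D_B$. Like particles ignore each other, and a particle that lands on a site held
by the other type disappears together with one of the occupants. We ask how fast
the density can decay, and whether particles keep returning to a given site.

The model comes from chemical physics, where fluctuations in the initial
condition were found to slow the reaction down in low dimensions~\cite{OZ,TW}.
For equal rates and equal densities on $\Z^d$, Bramson and Lebowitz~\cite{BL}
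proved that the density has order $t^{-d/4}$ when $d\le4$ and $t^{-1}$ when
$d\ge4$. The study of site recurrence began with one-type systems, in the work of
Erd\H{o}s and Ney~\cite{EN}, Griffeath~\cite{Gr} and Arratia~\cite{Ar}.

For two types and arbitrary rates, site recurrence and the lower bound $c/t$ are
due to Cabezas, Rolla and Sidoravicius~\cite{CRS}. Later work includes recurrence
for the parking process, in which $B$-particles do not move~\cite{DGJLS}, and
stronger density bounds in low dimensions~\cite{JJLS}. Bou-Rabee and
Panagiotis~\cite{BP} recently found the growth rate of the number of visits in
critical parking on $\Z^d$. Their bound $c/t$ adapts the argument of~\cite{CRS}
to discrete time.

We give a new proof of the most general theorem of~\cite{CRS}. The starting point
is that of~\cite{BL,CRS}: change the initial condition on a sparse set without
changing its law, and follow the discrepancies, called tracers. As in~\cite{CRS},
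recurrence is obtained by showing that tracers reach the origin at late times.
The difficulty is that the speed of a tracer depends on its surroundings.
In~\cite{CRS} this is handled by couplings in which tracers drag particles and
are entangled in pairs. Recurrence further requires a notion of good path and a
law of large numbers for the range, with separate arguments for recurrent walks
and for $D_B=0$.

None of these devices is needed if one counts jumps instead of time. The
probability that a walk hits one given site from another within $n$ steps is
symmetric in the two sites. Evaluated at the positions of two tracers, it
therefore gives a martingale, whichever of them moves. Potentials of this kind
were used for meeting times on finite graphs by Aldous~\cite{Al} and, with an
adversary choosing who moves, by Coppersmith, Tetali and Winkler~\cite{CTW}. The
martingale bounds the \emph{sum} of the numbers of jumps made by two tracers that
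cancel each other, and the symmetry between the two shows that a third of all
tracers travel far. The density bound then follows from Markov's inequality, and
recurrence from a second moment, much as in~\cite{AG}. We do not optimize $c$,
and our value is smaller than the one in~\cite{CRS}.

In Section~\ref{sec:construction} we fix the setting and construct the process.
In Section~\ref{sec:main} we state and prove the theorem. In
Section~\ref{sec:unimodular} we observe that the same proof covers symmetric
walks on unimodular graphs. Appendix~\ref{sec:appendix} contains the proofs that
the process and the tracers are well defined, and of a $0$-$1$ law. No result
of~\cite{CRS} is used.

\section{Graphical construction}
\label{sec:construction}

Let $G$ be a connected, locally finite graph with a distinguished site $\oo$, and
let $p$ be a transition kernel on $G$. Let $\Gamma$ be the group of automorphisms
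of $G$ that preserve $p$. As in~\cite{CRS}, we assume that infinitely many sites
are accessible from $\oo$ under $p$, and that $p$ is \emph{reflectable}: any two
sites are exchanged by some element of $\Gamma$. A graph carrying such a group is
called \emph{generously transitive}.

Every $\Gamma$-invariant function of two sites is then symmetric. In particular
$p$ is symmetric, and every invariant $f\ge0$ satisfies the \emph{mass transport}
identity
\begin{equation}\label{eq:mtp}
\sum_y f(\oo,y)=\sum_y f(y,\oo).
\end{equation}
We always take $f(x,y)$ to be the expected mass sent from $x$ to $y$ by a rule
that commutes with $\Gamma$. We may assume $p(\oo,\oo)=0$. Indeed, deleting loops
and renormalizing $p$ only speeds up time by a constant factor, so it suffices to
prove the theorem for the new kernel.

The state $\xi_t(x)\in\Z$ is the number of $A$-particles at $x$ minus the number
of $B$-particles there. Let $0\le D_B\le D_A=1$, and for $k\in\Z$ and $u\in\R$
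put
\[
\phi(k)=k^+-D_B\,k^-,\qquad \chi(k,u)=\I_{[u<\phi(k)]}-\I_{[u<0]}.
\]
The function $\phi$ is nondecreasing and $1$-Lipschitz, and a site in state $k$
should emit particles at rate $|\phi(k)|$. Take independent Poisson processes
$\Pi_{xy}$ of \emph{marks} on $(0,\infty)\times\R$, with intensities
$p(x,y)\,ds\,du$, independent of the initial condition. A mark $(s,u)\in\Pi_{xy}$
moves a particle from $x$ to $y$ if $u$ lies between $0$ and $\phi(\xi_{s-}(x))$.
That is,
\begin{equation}\label{eq:sde}
\xi_t(x)=\xi_0(x)+\sum_y\big[J_t(y,x)-J_t(x,y)\big],
\qquad
J_t(x,y)=\sum_{\substack{(s,u)\in\Pi_{xy}\\ s\le t}}\chi(\xi_{s-}(x),u).
\end{equation}
We use the filtration $(\mathcal F_t)$ generated by the initial data and the
marks up to time $t$. Equations of this kind are a standard way to build infinite
particle systems, see for instance~\cite{GK}.

\begin{lemma}\label{lem:existence}
Suppose that $\sup_x\E|\xi_0(x)|<\infty$. Then \eqref{eq:sde} has a unique adapted
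solution, with right-continuous step paths at each site, such that
$\sup_x\E\sup_{s\le t}|\xi_s(x)|<\infty$ for all $t$. It is a function of
$(\xi_0,\Pi)$ that commutes with $\Gamma$. If $\xi^\Lambda$ is the solution
started from $\xi_0\I_\Lambda$, then
$\E\sup_{s\le t}|\xi_s(x)-\xi^\Lambda_s(x)|\to0$ for all $x,t$ as the finite set
$\Lambda$ increases to $G$.
\end{lemma}

The proof is in Appendix~\ref{sec:appendix}. With finitely many particles,
\eqref{eq:sde} is the Markov chain described in the Introduction. So $\xi$ is the
limit of finite systems, which is the process studied in~\cite{CRS}.

From now on $\xi_0$ is i.i.d.\ and integrable. The density of particles is
$\rho_t=\E|\xi_t(\oo)|$. Applying \eqref{eq:mtp} to the positive and negative
parts of $J_t$ gives conservation of mass:
\begin{equation}\label{eq:conservation}
\E\,\xi_t(\oo)=\E\,\xi_0(\oo).
\end{equation}

\section{Density decay and site recurrence}
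\label{sec:main}

The goal of this section is the following result. The condition
$\E\,\xi_0(\oo)\ge0$ says that the initial density of $A$-particles is at least
that of $B$-particles.

\begin{theorem}[{\cite[Theorem 4]{CRS}}]\label{thm:main}
Let $p$ be reflectable, let $0\le D_B\le D_A=1$, and let $\xi_0$ be i.i.d.\ with a
law $\nu$ that is integrable and is not a point mass. Then
\[
\rho_t\ge\frac1{60\,t}\qquad\text{for all sufficiently large }t.
\]
If $D_B>0$ or $\E\,\xi_0(\oo)\ge0$, then also
$\Pb[\,\xi_t(\oo)\text{ is eventually constant}\,]=0$.
\end{theorem}

We first describe the tracers and prove the main estimate, Lemma~\ref{lem:key}.
We then deduce the two assertions from it.

\subsection{Coupling and tracers}

Let $(\xi_0(x),\xi'_0(x))_{x\in G}$ be i.i.d.\ integrable pairs. Run both systems
with the same marks, and set $\zeta=\xi-\xi'$. As $\phi$ is monotone, a mark
$(s,u)\in\Pi_{xy}$ changes $\zeta$ only when $u$ lies between
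$\phi(\xi_{s-}(x))$ and $\phi(\xi'_{s-}(x))$, and then it moves one unit with the
sign of $\zeta_{s-}(x)$ from $x$ to $y$.

We therefore view $\zeta(x)$ as a pile of $|\zeta(x)|$ \emph{tracers}, all with
the sign of $\zeta(x)$. The top tracer jumps to $y$ at rate
\begin{equation}\label{eq:rate}
\big|\phi(\xi(x))-\phi(\xi'(x))\big|\;p(x,y)\;\le\;|\zeta(x)|\;p(x,y).
\end{equation}
If the pile at $y$ has the opposite sign, the arriving tracer and the top tracer
of that pile \emph{cancel}, and both are removed. Otherwise the arriving tracer
is placed on top. When $\xi'\equiv0$, the tracers are the particles of $\xi$.

Let $I_t$, $O_t$ and $C_t$ count the tracer jumps into $\oo$, the tracer jumps
out of $\oo$, and the cancellations at $\oo$, up to time $t$. Then
\begin{equation}\label{eq:pathwise}
|\zeta_t(\oo)|=|\zeta_0(\oo)|+I_t-O_t-2C_t .
\end{equation}
By \eqref{eq:mtp}, \eqref{eq:rate} and Lemma~\ref{lem:existence}, we have
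$\E I_t=\E O_t\le\int_0^t\E|\zeta_s(\oo)|\,ds<\infty$. Hence
\begin{equation}\label{eq:balance}
\E|\zeta_t(\oo)|+2\,\E C_t=\E|\zeta_0(\oo)|,
\qquad
\E I_t=\E O_t\le t\,\E|\zeta_0(\oo)|.
\end{equation}

\begin{lemma}\label{lem:tracers}
Almost surely, every tracer can be followed back to time $0$, and makes finitely
many jumps in each bounded time interval.
\end{lemma}

This is also proved in Appendix~\ref{sec:appendix}. We label tracers by their
places in the initial piles. The \emph{path} of a tracer $a$ at time $t$ is the
sequence of sites it has visited so far. It has $N^a_t$ steps and ends at
$X^a_t$, and it is frozen once $a$ is cancelled.

Tracers jump one at a time, and $a$ jumps to $y$ at rate $p(X^a_{t-},y)$ times a
predictable factor that does not depend on $y$. This has the following
consequence.
\begin{itemize}
\item[(M)] A bounded function of the paths of two distinct tracers is a
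martingale for as long as its value is preserved, on average, by appending a
$p$-step to either path.
\end{itemize}
Indeed, its compensator vanishes, and a bounded local martingale is a martingale.
The same holds for a function of one path.

\subsection{Counting jumps until cancellation}

Let $h_n(x,y)$ be the probability that the discrete-time $p$-walk from $x$ visits
$y$ at one of the times $0,\dots,n$. This function is invariant, hence symmetric.
So for $x\ne y$ and $n\ge1$ the first-step equation holds in both variables:
\begin{equation}\label{eq:harmonic}
h_n(x,y)=\sum_z p(x,z)\,h_{n-1}(z,y)=\sum_z p(y,z)\,h_{n-1}(x,z).
\end{equation}
Let $R_n=\sum_y h_n(\oo,y)$ be the expected range after $n$ steps. Clearly
$R_n\le n+1$ and $R_{2n}\le2R_n$. Also $R_n\uparrow\infty$, because a walk that
visits some site infinitely often a.s.\ visits all the sites accessible from it.

Fix two atoms $i<j$ of $\nu$, and let $K=j-i$. Given a large integer $n$, put
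\[
m=\frac1{3R_n}.
\]
Let $(\xi_0(x),\xi'_0(x))$ equal $(i,j)$ and $(j,i)$ with probability $m/K$ each,
and let the two coordinates agree otherwise, in such a way that both have law
$\nu$. This is possible as soon as $m/K\le\min\{\nu(i),\nu(j)\}$. Then $\xi$ and
$\xi'$ have the same law. Each site starts with either no tracers or $K$ tracers
of one sign, and each sign has density $m$.

Let $\Q$ be the law obtained by conditioning on $\zeta_0(\oo)\ne0$ and tagging a
uniformly chosen tracer at $\oo$. Thus the expected sum of a quantity over the
tracers that start at $\oo$ is $2m$ times its $\Q$-mean. Let $\tau\le\infty$ be
the time at which the tagged tracer is cancelled, and $L\le\infty$ its total
number of jumps. On $[\tau<\infty]$, let $\bar L$ be the total number of jumps of
its partner, the tracer with which it cancels.

Apply \eqref{eq:mtp}, letting each cancelled tracer with $(\tau,L)$ in a given
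set send unit mass from its starting site to that of its partner. This shows that
\begin{equation}\label{eq:partner}
(\tau,L)\text{ and }(\tau,\bar L)\text{ have the same law under }\Q
\text{ on the event }[\tau<\infty].
\end{equation}

\begin{lemma}\label{lem:key}
$\Q\big[\tau<\infty,\ L+\bar L\le n\big]\le\frac13$.
\end{lemma}

\begin{proof}
Condition on $\mathcal F_0$, and let $a$ and $b$ be tracers starting at $\oo$ and
at $y\ne\oo$. Consider
\[
h_{n-N^a_t-N^b_t}\big(X^a_t,X^b_t\big),
\]
stopped as soon as $X^a_t=X^b_t$ or $N^a_t+N^b_t=n$. By \eqref{eq:harmonic} and
(M), this is a martingale with values in $[0,1]$. It starts at $h_n(\oo,y)$, and
it ends at $1$ if $a$ and $b$ cancel each other after at most $n$ jumps in all.
So this event has conditional probability at most $h_n(\oo,y)$.

The partner of the tagged tracer has the opposite sign, and so does not start at
$\oo$. Under $\Q$, each $y\ne\oo$ starts with $m$ tracers of that sign on
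average. A union bound gives $m\sum_y h_n(\oo,y)=mR_n=\frac13$.
\end{proof}

\subsection{Lower bound for the density}

Given a large $t$, take $n=\lfloor6t\rfloor$. Let each tracer send unit mass from
its starting site to the departure site of each of its jumps up to time $t$. By
\eqref{eq:mtp} and \eqref{eq:balance},
\[
2m\,\E_\Q[L;\,\tau\le t]\le\E O_t\le 2mt .
\]
Lemma~\ref{lem:key}, Markov's inequality and \eqref{eq:partner} now give
\[
\Q[\tau\le t]\le\frac13+\frac{\E_\Q[L+\bar L;\,\tau\le t]}{n+1}
\le\frac13+\frac{2t}{n+1}\le\frac23 .
\]
Sending unit mass from the starting site of each surviving tracer to its position
at time $t$, we get $\E|\zeta_t(\oo)|=2m\,\Q[\tau>t]\ge2m/3$. On the other hand,
$\E|\zeta_t(\oo)|\le\E|\xi_t(\oo)|+\E|\xi'_t(\oo)|=2\rho_t$. Therefore
\[
\rho_t\ge\frac m3=\frac1{9R_n}\ge\frac1{54\,t+9},
\]
which proves the first assertion of Theorem~\ref{thm:main}.

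\subsection{Site recurrence}

Let $F_x$ be the event that $\xi_t(x)$ is eventually constant. The next lemma is
proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:zeroone}
$\Pb[F_\oo]\in\{0,1\}$.
\end{lemma}

Assume that $D_B>0$ or $\E\,\xi_0(\oo)\ge0$, and suppose for a contradiction that
$\Pb[F_\oo]=1$. Then a.s.\ every site $x$ has a final state $\xi_\infty(x)$.

\paragraph{Step 1: the final state is empty.}
A site cannot stay forever in a state with $\phi\ne0$, so
$\phi(\xi_\infty(\oo))=0$ a.s. If $D_B>0$, this means that $\xi_\infty(\oo)=0$.
If $D_B=0$, it means that $\xi_\infty(\oo)\le0$. In that case, if the family
$(\xi_t(\oo))_{t\ge0}$ is uniformly integrable, then \eqref{eq:conservation}
gives $\E\,\xi_\infty(\oo)=\E\,\xi_0(\oo)\ge0$, and again $\xi_\infty(\oo)=0$
a.s.

To check uniform integrability, note that $|\xi_t(\oo)|$ is stochastically
dominated by the number $Y_t$ of particles at $\oo$ when annihilation is switched
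off. This is clear for finite systems, and passes to the limit by
Lemma~\ref{lem:existence}. Fix an integer $\ell$. The first $\ell$ particles of
each site make independent contributions to $Y_t$, each at most $\ell$, with
total mean at most $\ell$ by \eqref{eq:mtp}. So their sum has second moment at
most $2\ell^2$. The other particles contribute mean $\E(|\xi_0(\oo)|-\ell)^+$,
which is small for large $\ell$, uniformly in $t$.

\paragraph{Step 2: a third of the tracers make many jumps.}
Use the coupling with $n=2k$, for a large $k$. By Step 1, each site is eventually
empty in both $\xi$ and $\xi'$. So no tracer stays at a site forever, and
$L<\infty$ implies $\tau<\infty$. By Lemma~\ref{lem:key} and \eqref{eq:partner},
\[
\Q[L\le k]\le\Q[\tau<\infty,\ L+\bar L\le2k]+\Q[\tau<\infty,\ \bar L>k]
\le\tfrac13+\Q[L>k].
\]
Hence $\Q[L\le k]\le\frac23$.

\paragraph{Step 3: the tracers cover a positive fraction of the sites.}
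Let $V^a$ be the set of sites visited by tracer $a$ in its first $k$ jumps,
including its starting site. Let $M^a_t(z)$ be the probability that the path of
$a$ at time $t$, if continued by an independent $p$-walk, visits $z$ within its
first $k$ steps. By (M), $M^a(z)$ is a martingale, and so is $M^a(z)M^b(z)$ for
$a\ne b$. If $a$ starts at $x$, then $M^a_0(z)=h_k(x,z)$, while
$M^a_\infty(z)\ge\I_{[z\in V^a]}$.

For the tagged tracer, $\sum_zM_\infty(z)$ is the expected range of the continued
path, which is at most $|V|+R_k\I_{[L<k]}$. Taking means and using Step 2 gives
$R_k\le\E_\Q|V|+\frac23R_k$. Let $Z$ be the number of tracers $a$ with
$\oo\in V^a$, and put
\[
\lambda=2mR_k=\frac{2R_k}{3R_{2k}}\in\big[\tfrac13,\tfrac23\big].
\]
By \eqref{eq:mtp}, $\E Z=2m\,\E_\Q|V|\ge\lambda/3\ge\frac19$.

We next bound $\E Z^2$. Pairs of tracers with the same starting site contribute
at most $K\,\E Z$. If $a$ and $b$ start at $x\ne y$, the product martingale gives
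$\Pb[\oo\in V^a\cap V^b\mid\mathcal F_0]\le h_k(x,\oo)\,h_k(y,\oo)$. Since the
numbers of tracers starting at $x$ and $y$ are independent with mean $2m$,
\[
\E Z^2\le K\,\E Z+\lambda^2\le(K+2)\,\E Z .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cover}
\Pb[Z>0]\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac1{9(K+2)} .
\end{equation}

\paragraph{Conclusion.}
Fix $T>0$. If $Z>0$, then a tracer starts at $\oo$, or one jumps to $\oo$ by time
$T$, or one jumps to $\oo$ after time $T$. In the last case $\xi(\oo)$ or
$\xi'(\oo)$ changes after time $T$. So, by \eqref{eq:balance},
\[
\Pb[Z>0]\le2m(1+T)+2\,\Pb[\,\xi(\oo)\text{ changes after time }T\,].
\]
Let $k\to\infty$, so that $m\to0$, and then let $T\to\infty$. Since
$\Pb[F_\oo]=1$, the right-hand side tends to $0$, contradicting \eqref{eq:cover}.
By Lemma~\ref{lem:zeroone} we have $\Pb[F_\oo]=0$, and Theorem~\ref{thm:main} is
proved. \qed

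\section{Unimodular graphs}
\label{sec:unimodular}

Reflectability can be weakened at almost no cost, so as to include symmetric
walks on all Cayley graphs.

\begin{theorem}
Theorem~\ref{thm:main} remains true if, instead of being reflectable, $p$ is
symmetric and is preserved by a transitive unimodular group $\Gamma$ of
automorphisms.
\end{theorem}

\begin{proof}
Reflectability was used only for the transitivity of $\Gamma$, for
\eqref{eq:mtp}, and for the symmetry of $p$ and $h_n$. For a transitive
unimodular group, \eqref{eq:mtp} is the mass transport
principle~\cite[Chapter 8]{LP}. Let $g_r(x,y)$ be the probability that the walk
from $x$ first visits $y$ at step $r$. Then
$p^n(x,y)=\sum_{r=0}^ng_r(x,y)\,p^{n-r}(\oo,\oo)$. Since $p^n$ is symmetric,
induction on $n$ shows that $g_n$ is symmetric, and so is $h_n=\sum_{r\le n}g_r$.
\end{proof}

\appendix
\section{Remaining proofs}
\label{sec:appendix}

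\begin{proof}[Proof of Lemma~\ref{lem:existence}]
For an adapted process $\xi$ with step paths and the stated moment bound, let
$\Phi\xi$ be the right-hand side of the first equation in \eqref{eq:sde}. For two
such processes, put $d_t(x)=\E\sup_{s\le t}|\xi_s(x)-\eta_s(x)|$. Since
$\int|\chi(k,u)-\chi(l,u)|\,du\le|k-l|$ and $p$ is symmetric, the compensation
formula gives
\begin{equation}\label{eq:lipschitz}
\E\sup_{s\le t}|\Phi\xi_s(x)-\Phi\eta_s(x)|
\le d_0(x)+\int_0^t\big((\mathrm{Id}+p)\,d_s\big)(x)\,ds .
\end{equation}
The same computation with $\eta\equiv0$ shows that the sums defining $\Phi\xi$
a.s.\ have finitely many nonzero terms, and that $\Phi$ preserves this class of
processes.

Iterate $\Phi$, starting from the process that is constant in time and equal to
$\xi_0$. By \eqref{eq:lipschitz}, the $n$th increment has norm $O((2t)^n/n!)$ for
the norm $\sup_x\E\sup_{s\le t}|\cdot|$. The iterates are integer-valued, so
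a.s.\ they eventually agree on each set $\{x\}\times[0,t]$. Their limit solves
\eqref{eq:sde}, again by \eqref{eq:lipschitz}, and it commutes with $\Gamma$
because each iterate does.

For two solutions, iterating \eqref{eq:lipschitz} gives
$d_t\le e^{t(\mathrm{Id}+p)}d_0$. This proves uniqueness. For $\eta=\xi^\Lambda$,
the function $d_0$ is bounded uniformly in $\Lambda$ and tends to $0$ pointwise,
so the last claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tracers}]
Each pile changes finitely often in bounded time, so a tracer can be followed
forwards and backwards from one jump to the next. We need only exclude that its
jumps accumulate. Fix rationals $s<t$. Let $x$ send unit mass to $y$ for each
jump out of $y$ during $[0,t]$ made by a tracer that is at $x$ at time $s$. Each
jump belongs to a single tracer, so $\oo$ receives at most $O_t$, which is
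integrable. By \eqref{eq:mtp}, the mass sent by each site is a.s.\ finite. This
suffices, as every tracer is present at some rational time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zeroone}]
We follow the idea used for recurrent kernels in~\cite{CRS}, which works for
every kernel. Take $\xi'\equiv0$, so that tracers are particles, and let $y$
satisfy $p(\oo,y)>0$. Each particle leaving $\oo$ goes to $y$ with conditional
probability $p(\oo,y)$, and in doing so changes $\xi(y)$. By the conditional
Borel--Cantelli lemma, $O_\infty<\infty$ a.s.\ on $F_y$.

By \eqref{eq:balance} and Fatou's lemma, $C_\infty$ and $\liminf_t|\xi_t(\oo)|$
are a.s.\ finite. So \eqref{eq:pathwise} shows that $I_\infty<\infty$ a.s.\ on
$F_y$ as well. Thus $F_y\subseteq F_\oo$ up to a null set, and the two events are
a.s.\ equal because they have the same probability. By transitivity and
induction, $F_z=F_\oo$ a.s.\ for every $z$ accessible from $\oo$.

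Attach to each site $x$ the variables $\xi_0(x)$ and $(\Pi_{xy})_y$; these are
independent over $x$. Given $\varepsilon>0$, choose an event $H$ that depends
only on the sites within some distance $r$ of $\oo$, with
$\Pb[H\triangle F_\oo]<\varepsilon$. Choose an accessible $z$ at distance more
than $2r$ from $\oo$, and $\pi\in\Gamma$ with $\pi\oo=z$. Then $\pi H$ is
independent of $H$, and
$\Pb[\pi H\triangle F_\oo]=\Pb[\pi H\triangle F_z]<\varepsilon$. Hence
$|\Pb[F_\oo]-\Pb[F_\oo]^2|\le4\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\end{document}
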